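\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\NaN}{\mathrm{NaN}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\Uni}{\mathfrak{U}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vd}{\mathscr{V}^{\mathrm{d}}}
\newcommand{\Vs}{\mathscr{V}^{\mathrm{d}}_{\sigma}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
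\newcommand{\lc}{[\![}
\newcommand{\rc}{]\!]}

\title{Composition of semimartingale representations\\ via congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the composition theorem of \v{C}ern\'y and Ruf for
real-valued and complex-valued semimartingale representations, under its
original hypotheses. A represented process is recognized from its jumps and
from its class modulo pure-jump processes. Both are easy to compose, so that no
calculation with jump-measure integrals remains. The argument also shows that
the integrability condition in the theorem is necessary.
\end{abstract}

\section{Introduction}

\begin{flushright}
\begin{minipage}{0.8\textwidth}\small
\emph{``By relieving the brain of all unnecessary work, a good notation sets it
free to concentrate on more advanced problems \ldots''}\par
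\hfill --- Alfred North Whitehead (1861--1947) \cite[Chapter~V]{whitehead}
\end{minipage}
\end{flushright}

Suppose the increments of three semimartingales are linked by predictable
functions, $\dd Y_t=\xi_t(\dd X_t)$ and $\dd Z_t=\psi_t(\dd Y_t)$. One expects to
be able to eliminate $Y$ and conclude that $\dd Z_t=\psi_t(\xi_t(\dd X_t))$.
With $\xi\circ X$ standing for $\int_0^\cdot\xi_t(\dd X_t)$, this is the rule
\begin{equation}\label{eq:rule}
\psi\circ(\xi\circ X)=\psi(\xi)\circ X,
\end{equation}
on which the simplified stochastic calculus of \v{C}ern\'y and Ruf~\cite{cr} is
built. For smooth $\xi$ and scalar $X$ the notation means
\begin{equation}\label{eq:emery}
\xi\circ X=\xi'(0)\cdot X+\tfrac12\,\xi''(0)\cdot[X,X]^c
+\sum_{t\le\cdot}\bigl(\xi_t(\Delta X_t)-\xi_t'(0)\Delta X_t\bigr).
\end{equation}

Let us recall how the rule developed. Formula \eqref{eq:emery} goes back to
\'Emery~\cite{emery78}, whose functions are deterministic and constant in time.
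For such functions, \eqref{eq:rule} is the tower property of Carr and
Lee~\cite[Proposition~2.4]{carrlee}. \v{C}ern\'y and Ruf treat predictable
functions with locally bounded derivatives in \cite[Proposition~A.5]{crI} and
\cite[Theorem~3.17]{cr}. Their general result is \cite[Theorem~3.18]{cr}. There
the derivatives may be unbounded, they need not exist at predictable jump times,
and the sum in \eqref{eq:emery} is replaced by the sigma-localized integral
$\star$ of \cite{cr0}, which builds on Kallsen~\cite{kallsen}.

Most of the labour in the proof of that result is caused by the third term of
\eqref{eq:emery}. To show that this term exists for $\psi(\xi)$, the Taylor
remainder is cut into three pieces, each of which is $\star$--integrable for a
different reason. To obtain \eqref{eq:rule}, one formula is then substituted into
the other, the jump measure of $Y$ is exchanged for that of $X$, and the
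$\star$ integrals are recombined.

We show that both steps can be omitted. Write $U\equiv V$ if $U-V$ is,
sigma-locally, the absolutely convergent sum of its jumps. Then $Y=\xi\circ X$
amounts to the two statements
\begin{equation}\label{eq:idea}
\Delta Y=\xi(\Delta X);\qquad
Y\equiv\xi'(0)\cdot X+\tfrac12\,\xi''(0)\cdot[X,X]^c.
\end{equation}
Neither mentions the third term. Moreover, as soon as some semimartingale
satisfies \eqref{eq:idea}, the third term exists. In the composition theorem a
candidate is at hand, namely $\psi\circ(\xi\circ X)$. It visibly has the right
jumps, and it satisfies the right congruence by the chain rule. This settles the
existence of $\psi(\xi)\circ X$ and identity \eqref{eq:rule} at the same time.
Table~\ref{tab} compares the two proofs.

\begin{table}[t]
\centering
\caption{The steps in the proof of the composition theorem.}\label{tab}
\medskip
{\footnotesize
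\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.29\textwidth}p{0.36\textwidth}p{0.25\textwidth}}
\hline
Step & Proof in \cite{cr} & Proof below\\
\hline
First two terms of $\psi(\xi)\circ X$ exist & chain rule and associativity & the same\\
Third term exists & three-way split of the remainder & no separate step\\
Identity \eqref{eq:rule} & expansion and regrouping of all terms & read off from the first step\\
Imported results on $\star$ & \cite[Proposition~3.9]{cr0} & none\\
\hline
\end{tabular}}
\end{table}

Several ingredients are borrowed. The pure-jump class behind the congruence and
its three properties in Lemma~\ref{L:cong} are due to \v{C}ern\'y and
Ruf~\cite[Corollary~3.14, Theorem~4.3, and Proposition~3.15]{cr0}; we include the
few lines that prove them. The same authors advocate finding representations by
tracing jumps in \cite{crI}, and they compare jumps in the proof of
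\cite[Proposition~3.13(6)]{cr}. The way the congruence in \eqref{eq:idea}
transforms is familiar from the second-order calculus of Schwartz and Meyer for
continuous semimartingales; see \'Emery~\cite[Chapter~VI]{emery89}. What we add
is the use of \eqref{eq:idea} as a criterion for both existence and equality.
Only textbook semimartingale theory is used without proof.

Section~\ref{S:2} fixes the notation and introduces the congruence.
Section~\ref{S:3} proves the criterion and both composition theorems of
\cite{cr}. Section~\ref{S:4} comments on the hypotheses.

\section{Setup and notation}\label{S:2}

\subsection{Semimartingales and stochastic integrals}

We work on a probability space $(\Omega,\mathscr F,\Prob)$ with a
right-continuous filtration and use the terminology of Jacod and
Shiryaev~\cite{js}. Identities between processes and inclusions between random
sets hold up to evanescence. Integrals start at zero, and $\Delta V_0=0$.

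In \cite{cr}, each notion needed below is defined for complex-valued objects
through their real and imaginary parts, and the derivatives are real derivatives.
We therefore identify $\Cx^d$ with $\R^{2d}$. As all dimensions are arbitrary,
the real-valued statements below contain the complex-valued ones.

Let $V$ be an $\R^d$--valued semimartingale with jump measure $\mu^V$ and
compensator $\nu^V$. We write $C^V$ for the matrix $[V,V]^c$, arranged as a
column with $d^2$ entries. The class $L(V)$ consists of the predictable
matrix-valued processes whose rows are $V$--integrable in the sense of vector
stochastic integration. We use the following standard rules, in which $\otimes$
is the Kronecker product; see \cite[Sections~I.4 and~III.6]{js} and Shiryaev and
Cherny~\cite[Section~4]{sc}.
\begin{enumerate}[label={\rm(R\arabic*)},ref={\rm(R\arabic*)}]
\item\label{R:bounded} Locally bounded predictable processes belong to $L(V)$,
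and their integrals are pathwise if $V$ has finite variation. For a predictable
time $\tau$ one has $\ind{\lc\tau\rc}\cdot V=\Delta V_\tau\ind{\lc\tau,\infty\lc}$.
\item\label{R:linear} Integrability is preserved by linear combinations of
integrands and by linear combinations of integrators, and the integral is
bilinear.
\item\label{R:assoc} If $\alpha\in L(V)$ and $\zeta$ is predictable, then
$\zeta\in L(\alpha\cdot V)$ if and only if $\zeta\alpha\in L(V)$. In this case
$\zeta\cdot(\alpha\cdot V)=(\zeta\alpha)\cdot V$.%
\footnote{This is often stated for scalar $\zeta$ and a row $\alpha$. For the
general case, put $\varphi=1/(1+|\zeta|)$. The scalar case and linearity give
$(\varphi\zeta)\cdot(\alpha\cdot V)=(\varphi\zeta\alpha)\cdot V$. By the scalar
case again, each of the two conditions says that $1/\varphi$ integrates the
components of this process, and the resulting integrals agree.}
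\item\label{R:bracket} If $\alpha\in L(V)$, then
$\Delta(\alpha\cdot V)=\alpha\Delta V$, $\alpha\otimes\alpha\in L(C^V)$, and
$C^{\alpha\cdot V}=(\alpha\otimes\alpha)\cdot C^V$.
\end{enumerate}

The clock $A^V$ is the sum of $\operatorname{trace}[V,V]^c$, of
$(|\id|^2\wedge1)*\nu^V$, and of the total variations of the drifts of the
components of $V-\id\ind{|\id|>1}*\mu^V$. Here $\id$ is the identity function.
The clock serves only to specify null sets. On a predictable
$(\Prob\times A^V)$--null set $V$ does not jump, and integrands of $V$ and $C^V$
may be changed at will.

Finally, put $\Hc_V=\{\nu^V(\{\cdot\}\times\R^d)=0\}$. By \cite[II.1.17]{js}, the
complement $\Hc_V^c$ is the predictable support of $\{\Delta V\ne0\}$ and a
countable disjoint union of graphs of predictable times. In particular,
\begin{equation}\label{eq:H}
\Hc_V\subset\Hc_U\qquad\text{if the semimartingale $U$ jumps only when $V$ does.}
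\end{equation}

\subsection{Predictable functions}

A predictable function is a map $\theta$ from $\Omega\times[0,\infty)\times\R^d$
to $\R^n\cup\{\NaN\}$, for some $d,n\in\N$, that is measurable for the product of
the predictable and Borel sigma algebras. The value $\NaN$ means `undefined' and
is preserved by all operations; every other value is called finite. The
composition $\psi(\xi)$ is taken in the last variable. The process
$\theta(\Delta V)$ is understood to be zero wherever $\Delta V=0$.%
\footnote{The convention matters only where $\theta(0)\ne0$. It is implicit in the
identity $\Delta(\xi\circ X)=\xi(\Delta X)$ of \cite{cr}, where $\xi(0)=0$ is
required only almost everywhere.}

We write $D\theta(0)$ for the $n\times d$ Jacobian at zero and $D^2\theta(0)$ for
the $n\times d^2$ matrix of second derivatives. Their entries are computed as
limits of first and second difference quotients with step $1/k$, and set to zero
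where there is no finite limit. This makes them predictable and everywhere
defined.

Given a semimartingale $X$ of any dimension, call $\theta$ \emph{$X$--regular}
if, $(\Prob\times A^X)$--a.e., $\theta(0)=0$ and, on $\Hc_X$, $\theta$ is twice
differentiable at zero. We abbreviate
\[
D_X\theta=\ind{\Hc_X}D\theta(0);\qquad D_X^2\theta=\ind{\Hc_X}D^2\theta(0).
\]

\subsection{Congruence modulo pure-jump processes}

Let $\Vd$ denote the class of semimartingales that equal the absolutely
convergent sum of their jumps; in particular, they start at zero. This class is
closed under linear combinations and, by \ref{R:bounded}, under integration of
bounded predictable processes. An \emph{exhaustion} is a sequence
$(G_k)_{k\in\N}$ of predictable sets that increases to $\Omega\times[0,\infty)$.

\begin{definition}[Congruence]\label{D:cong}
A semimartingale $J$ with $J_0=0$ belongs to $\Vs$ if there is an exhaustion with
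$\ind{G_k}\cdot J\in\Vd$ for all $k$. For semimartingales $U$ and $V$ we write
$U\equiv V$ if $U-V\in\Vs$.\qed
\end{definition}

\begin{lemma}[Rules for congruences]\label{L:cong}
Let $U$, $V$, and $X$ be semimartingales.
\begin{enumerate}[label={\rm(\arabic*)},ref={\rm(\arabic*)}]
\item\label{L:1} The class $\Vs$ is closed under linear combinations and
stochastic integration. Hence $\equiv$ is an equivalence relation, and
$U\equiv V$ implies $\zeta\cdot U\equiv\zeta\cdot V$ for $\zeta\in L(U)\cap L(V)$.
\item\label{L:2} If $U\equiv V$, then $C^U=C^V$.
\item\label{L:3} If $V_0=0$, then $V\equiv\ind{\Hc_X}\cdot V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a linear combination, intersect the two exhaustions. Next, let $J\in\Vs$ with
exhaustion $(G_k)$. For $\zeta\in L(J)$, the sets $G_k'=G_k\cap\{|\zeta|\le k\}$
satisfy
$\ind{G_k'}\cdot(\zeta\cdot J)=(\ind{G_k'}\zeta)\cdot(\ind{G_k}\cdot J)\in\Vd$.
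This proves \ref{L:1}.

Since $\ind{G_k}\cdot J$ has finite variation,
$\ind{G_k}\cdot\operatorname{trace}[J,J]^c=0$. Letting $k\uparrow\infty$ shows
that $J$ has no continuous martingale part, whence \ref{L:2}.

For \ref{L:3}, write $\Hc_X^c$ as a disjoint union of graphs of predictable times
$\tau_j$ and take $G_k=\Hc_X\cup\bigcup_{j\le k}\lc\tau_j\rc$. Then
$\ind{G_k}\cdot(\ind{\Hc_X^c}\cdot V)
=\sum_{j\le k}\Delta V_{\tau_j}\ind{\lc\tau_j,\infty\lc}\in\Vd$.
\end{proof}

\section{Semimartingale representations and their composition}\label{S:3}

\subsection{Definition and a criterion}

Fix a semimartingale $X$. Following \cite[Definition~3.1]{cr0}, a predictable
function $\theta$ belongs to $L_\sigma(\mu^X)$ if there are a semimartingale $J$
with $J_0=0$ and an exhaustion such that
\begin{equation}\label{eq:star}
\ind{G_k}\cdot J=\sum_{t\le\cdot}\ind{G_k}(t)\,\theta_t(\Delta X_t),\qquad k\in\N,
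\end{equation}
with absolutely convergent sums. The process $J$, which is unique by dominated
convergence, is denoted by $\theta\star\mu^X$.

\begin{definition}[Representation; {\cite[Definitions~3.2 and~3.8]{cr}}]\label{D:rep}
The class $\I(X)$ consists of the $X$--regular predictable functions $\xi$ such
that $\xi(\Delta X)$ is finite,
\begin{equation}\label{eq:int}
D_X\xi\in L(X),\qquad D^2_X\xi\in L(C^X),
\end{equation}
and $\xi-(D_X\xi)\,\id\in L_\sigma(\mu^X)$. For $\xi\in\I(X)$ one sets
\begin{equation}\label{eq:def}
\xi\circ X=D_X\xi\cdot X+\tfrac12\,D^2_X\xi\cdot C^X
+\bigl(\xi-(D_X\xi)\,\id\bigr)\star\mu^X.
\end{equation}
\end{definition}

In \cite{cr} the second derivative carries no indicator. This makes no
difference, because $C^X$ is continuous and $\Hc_X^c$ has countable sections.

\begin{proposition}[Recognizing a representation]\label{P:crit}
Let $\xi$ be $X$--regular and satisfy \eqref{eq:int}. For a semimartingale $Y$,
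the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
\item\label{P:i} $\xi\in\I(X)$ and $Y=\xi\circ X$.
\item\label{P:ii} $\Delta Y=\xi(\Delta X)$ and
$Y\equiv D_X\xi\cdot X+\frac12D_X^2\xi\cdot C^X$.
\end{enumerate}
\end{proposition}

\begin{proof}
In either case $\xi(\Delta X)$ is finite. Put
$J=Y-D_X\xi\cdot X-\frac12D_X^2\xi\cdot C^X$ and $\theta=\xi-(D_X\xi)\,\id$.
Statement \ref{P:i} says that $J_0=0$ and \eqref{eq:star} holds for some
exhaustion. Now \eqref{eq:star} means that each $\ind{G_k}\cdot J$ lies in $\Vd$
and has jumps $\ind{G_k}\theta(\Delta X)$. Hence \ref{P:i} holds if and only if
$J\in\Vs$ and $\Delta J=\theta(\Delta X)$. As
$\Delta J=\Delta Y-(D_X\xi)\Delta X$, this is \ref{P:ii}.
\end{proof}

\subsection{The composition theorem}

\begin{theorem}[Composition of representations; {\cite[Theorem~3.18]{cr}}]\label{T:main}
Let $\xi\in\I(X)$ and let $\psi\in\I(\xi\circ X)$ be $X$--regular. Assume that
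\begin{equation}\label{eq:cond}
D_X\psi\in L\bigl(D_X^2\xi\cdot C^X\bigr)\cap
L\Bigl(\bigl(\xi-(D_X\xi)\,\id\bigr)\star\mu^X\Bigr).
\end{equation}
Then $\psi(\xi)\in\I(X)$ and $\psi\circ(\xi\circ X)=\psi(\xi)\circ X$.
\end{theorem}

\begin{proof}
Put $Y=\xi\circ X$, $Z=\psi\circ Y$, $\eta=\psi(\xi)$, and
\[
a=D_X\xi,\qquad b=D_X^2\xi,\qquad p=D_X\psi,\qquad q=D_X^2\psi.
\]
By the chain rule, $\eta$ is $X$--regular and, $(\Prob\times A^X)$--a.e.,
\begin{equation}\label{eq:chain}
D_X\eta=pa;\qquad D_X^2\eta=pb+q(a\otimes a).
\end{equation}
We shall apply Proposition~\ref{P:crit} to $\eta$ and $Z$.

\emph{The jumps.} Proposition~\ref{P:crit} gives $\Delta Y=\xi(\Delta X)$ and
$\Delta Z=\psi(\Delta Y)$. Since $X$ does not jump on the null set
$\{\psi(0)\ne0\}$, it follows that $\Delta Z=\eta(\Delta X)$.

\emph{The congruence.} Denoting by $J\in\Vs$ the last term of \eqref{eq:def}, we
have
\begin{equation}\label{eq:Y}
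Y=a\cdot X+\tfrac12\,b\cdot C^X+J;\qquad C^Y=(a\otimes a)\cdot C^X,
\end{equation}
the latter by Lemma~\ref{L:cong}\ref{L:2} and \ref{R:bracket}. By \eqref{eq:H},
$\Hc_X\subset\Hc_Y$, so that $p=\ind{\Hc_X}D_Y\psi\in L(Y)$ and
$q=\ind{\Hc_X}D_Y^2\psi\in L(C^Y)$. Integrate $\ind{\Hc_X}$ against both sides of
$Z\equiv D_Y\psi\cdot Y+\frac12D_Y^2\psi\cdot C^Y$. In view of
Lemma~\ref{L:cong}\ref{L:1} and \ref{L:3}, this yields
\begin{equation}\label{eq:Z}
Z\equiv p\cdot Y+\tfrac12\,q\cdot C^Y.
\end{equation}
Now $p$ integrates $Y$ and, by \eqref{eq:cond}, also $b\cdot C^X$ and $J$. By
\ref{R:linear} it integrates $a\cdot X$. Thus \ref{R:assoc} gives $pa\in L(X)$
and $pb,\,q(a\otimes a)\in L(C^X)$. As $p\cdot J\equiv0$, inserting \eqref{eq:Y}
in \eqref{eq:Z} leaves
\[
Z\equiv(pa)\cdot X+\tfrac12\bigl(pb+q(a\otimes a)\bigr)\cdot C^X.
\]
By \eqref{eq:chain} and Proposition~\ref{P:crit}, $\eta\in\I(X)$ and
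$Z=\eta\circ X$.
\end{proof}

\begin{remark}[The integrability condition is necessary]\label{R:nec}
Under the other hypotheses of Theorem~\ref{T:main}, $\psi(\xi)\in\I(X)$ implies
\eqref{eq:cond}. Indeed, we obtained $p\in L(Y)$ and $q\in L(C^Y)$, hence
$q(a\otimes a)\in L(C^X)$, without using \eqref{eq:cond}. If $\eta\in\I(X)$, then
\eqref{eq:chain} shows that $pa\in L(X)$ and $pb\in L(C^X)$. So $p$ integrates
$Y$, $a\cdot X$, and $b\cdot C^X$, and therefore also $J$.\qed
\end{remark}

\subsection{Universal representing functions}

We now deduce the version of the theorem in which no integrability has to be
checked. Matrices carry the operator norm.

\begin{definition}[The class $\Uni$]\label{D:U}
A predictable function $\theta$ belongs to $\Uni$ if there is a predictable
locally bounded process $K\ge1$ such that, almost surely and at all times,
$\theta(0)=0$, $\theta$ is twice differentiable at zero, and
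\begin{equation}\label{eq:U}
|D\theta(0)|\le K;\qquad|D^2\theta(0)|\le K;\qquad
|\theta(x)-D\theta(0)x|\le K|x|^2\quad\text{for }|x|\le1/K.
\end{equation}
\end{definition}

This is \cite[Definition~3.4]{cr}, with the locally bounded processes that appear
there replaced by a common predictable majorant.

\begin{theorem}[Composition in $\Uni$; {\cite[Theorem~3.17]{cr}}]\label{T:U}
Let $\xi,\psi\in\Uni$ have matching dimensions. Then $\psi(\xi)\in\Uni$. If,
moreover, $\psi(\xi(\Delta X))$ is finite, then
$\xi,\psi(\xi)\in\I(X)$,\footnote{The statement in \cite{cr} prints $\psi$ for the
first of these two functions; the intended $\xi$ appears in Table~2 there.}
$\psi\in\I(\xi\circ X)$, and \eqref{eq:rule} holds.
\end{theorem}

\begin{proof}
For the first claim we use the triangle inequality, as in \cite{cr}. Let $K$
serve for both $\xi$ and $\psi$, and put $\eta=\psi(\xi)$. If $|x|\le1/(2K^2)$,
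then $|\xi(x)|\le2K|x|\le1/K$, hence
\[
|\eta(x)-D\psi(0)D\xi(0)x|\le K|\xi(x)|^2+K|\xi(x)-D\xi(0)x|\le5K^3|x|^2.
\]
The chain rule gives $|D\eta(0)|\le K^2$ and $|D^2\eta(0)|\le K^2+K^3$. Thus
$\eta$ satisfies \eqref{eq:U} with $5K^3$ in place of $K$.

Now let $\psi(\xi(\Delta X))$ be finite, so that $\xi(\Delta X)$ is finite too.
On a compact time interval, each path of $K$ is bounded by some $\kappa$, only
finitely many jumps of $X$ exceed $1/\kappa$ in size, and
$\sum|\Delta X_t|^2<\infty$. By \eqref{eq:U}, the sum in
\[
Y=D\xi(0)\cdot X+\tfrac12\,D^2\xi(0)\cdot C^X
+\sum_{t\le\cdot}\bigl(\xi_t(\Delta X_t)-D\xi_t(0)\Delta X_t\bigr)
\]
therefore converges absolutely. We have $\Delta Y=\xi(\Delta X)$ and, by
Lemma~\ref{L:cong},
$Y\equiv\ind{\Hc_X}\cdot Y\equiv D_X\xi\cdot X+\frac12D_X^2\xi\cdot C^X$.
Proposition~\ref{P:crit} gives $\xi\in\I(X)$ and $Y=\xi\circ X$. As
$\psi(\Delta Y)$ is finite, the same argument gives $\psi\in\I(Y)$. Finally,
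$\psi$ is $X$--regular and $D_X\psi$ is locally bounded, so Theorem~\ref{T:main}
applies.
\end{proof}

\section{Concluding remarks}\label{S:4}

The proof of Theorem~\ref{T:main} shows what each hypothesis is for.
\begin{itemize}
\item The $X$--regularity of $\psi$ makes the chain rule available wherever $X$
is active, including times at which $\xi\circ X$ is not. Without it, the two
sides of \eqref{eq:rule} can exist and differ; see \cite[Example~4.11]{cr}.
\item Condition \eqref{eq:cond} enters once, to allow the first identity in
\eqref{eq:Y} to be integrated term by term. By \cite[Examples~4.7 and~4.8]{cr},
it cannot be dropped. Remark~\ref{R:nec} shows that it cannot be weakened either.
\end{itemize}
Together, Theorem~\ref{T:main} and Remark~\ref{R:nec} leave a rule that is easy
to remember: for $X$--regular $\psi$, identity \eqref{eq:rule} holds whenever both
of its sides are defined.

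\end{document}
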